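# Lower order terms in the higher order Calderón problem: uniqueness and the polyharmonic exception

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study scalar elliptic operators of any order $d$ with constant principal part, in dimension $n\ge3$. We prove that the Cauchy data determine all lower order terms up to the natural gauge, unless the principal symbol is a higher power of a quadratic form. This exception is necessary. For every $m\ge2$ we construct perturbations of $(-\Delta)^m$ of order $2m-1$ that are invisible from the boundary and are not gauge transformations. Perturbations of order at most $d-2$ are always determined, with logarithmic stability. The uniqueness results hold for $C^\infty$ coefficients up to an explicit order (all orders for a generic symbol), and for Gevrey coefficients beyond it.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded smooth domain, with $n\ge3$ unless stated otherwise. Let $p$ be a complex homogeneous polynomial of degree $d\ge2$ with no zero in $\mathbb R^n\setminus0$. With $D=-i\nabla$, consider
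$$P=p(D)+\sum_{|\alpha|\le k}a_\alpha(x)D^\alpha,\qquad k\le d-1.$$
Write $\gamma u=(\partial_{\mathbf n}^ju|_{\partial\Omega})_{j<d}\in\prod_{j<d}H^{d-j-1/2}(\partial\Omega)$. The Cauchy data of $P$ are
$$\mathcal C(P)=\{\gamma u:\ u\in H^d(\Omega),\ Pu=0\}.$$
Operators $P_1,P_2$ are *gauge equivalent* if $P_1=h^{-1}P_2h$, where $h\in C^\infty(\overline\Omega)$ has no zeros and $\gamma(h-1)=0$. Such operators have the same Cauchy data. The inverse problem asks for the converse.

For stability we use
$$\delta=\sup\{\operatorname{dist}(f,\mathcal C(P_2)):\ f\in\mathcal C(P_1),\ \|f\|=1\}.$$
When Dirichlet-to-Neumann maps exist, for Dirichlet or Navier conditions, $\delta\le C\|\Lambda_1-\Lambda_2\|$.

### Known results

For the Laplacian, the problem goes back to Sylvester–Uhlmann [SU] and Nakamura–Sun–Uhlmann [NSU]. For $(-\Delta)^m$ with $n\ge3$, the following perturbations have been determined:

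- order zero, by Ikehata [Ik] and Isakov [Is], the latter also treating more general constant coefficient operators;
- order one, by Krupchyk–Lassas–Uhlmann [KLU];
- order two, by Bhattacharyya–Ghosh [BG1, BG2];
- order $m$, if the top coefficient is partially isotropic, by Bhattacharyya–Krishnan–Sahoo [BKS].

Aroua and Bellassoued [AB] proved logarithmic stability for order two, assuming isotropy when $m=2$.

The Carleman estimates behind these results cannot absorb general terms of order above $m$. Sahoo and Salo [SS] proved injectivity up to order $2m-2$ for the problem linearized at $(-\Delta)^m$. The case of third order perturbations of $\Delta^2$ is stated as open by Bhattacharyya–Krupchyk–Sahoo–Uhlmann [BKSU]. The recently announced solution of the anisotropic Calderón problem [O] concerns second order operators and is not used here.

### New results

Let $\nu$ be the largest multiplicity of a zero of $p$ in $\mathbb C^n\setminus0$. Thus $\nu=1$ for generic $p$, and $\nu=m$ for $(-\Delta)^m$. Put
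$$\sigma=\max\{0,\ 1-(d-k)/\nu\}<1.$$
Call $P$ *admissible* in either of two cases:

- $k\le d-\nu$, and the coefficients are in $C^\infty(\overline\Omega)$;
- $k>d-\nu$, and the coefficients are of Gevrey class $G^s$ near $\overline\Omega$, with $1<s<(1+\sigma)/(2\sigma)$.

For $(-\Delta)^m$ this means $C^\infty$ if $k\le m$, and $s<k/(2k-2m)$ otherwise. All these classes contain compactly supported functions.

Call $p$ *exceptional* if $p=f^m$ with $f$ quadratic and $m\ge2$. Norms of differential operators in function spaces mean norms of their coefficients.

**Theorem 1.** In (a) and (b), let $P_1,P_2$ be admissible, with the same $p$ and $k$.

(a) Suppose $P_1-P_2$ has order at most $d-2$. Then $\mathcal C(P_1)=\mathcal C(P_2)$ implies $P_1=P_2$. Moreover, for all $j,M$ and $\delta\le1/2$,
$$\|P_1-P_2\|_{C^j(\overline\Omega)}\le C_{j,M}|\log\delta|^{-M},$$
uniformly for coefficients in bounded subsets of the admissible class.

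(b) Suppose $\mathbb R^n\setminus\overline\Omega$ is connected and $\mathcal C(P_1)=\mathcal C(P_2)$. If $p$ is not exceptional, then $P_1$ and $P_2$ are gauge equivalent. This also holds for exceptional $p$ if the part of order $d-1$ of $P_2-P_1$ has the form $\sum_j\beta_j(x)(\partial_jp)(D)$.

(c) There are $M$ and $\epsilon_0>0$ with the following property. If $A$ has order at most $d-2$, coefficients in $C_c^\infty(\Omega)$, and $\|A\|_{C^M}\le\epsilon_0$, then $\mathcal C(p(D)+A)=\mathcal C(p(D))$ implies $A=0$.

**Theorem 2.** Let $n,m\ge2$, $r=|x|$, and $\{r\le R\}\subset\Omega$. For arbitrary $f_0,\dots,f_{m-1}\in C_c^\infty((0,R))$ there is an explicit operator
$$P=(-\Delta)^m+\sum_{j=0}^{m-1}f_j(r)\,\partial_r^{2j+1}\Delta^{m-1-j}+(\text{order}\le2m-2)$$
with $\mathcal C(P)=\mathcal C((-\Delta)^m)$. The perturbation is smooth and supported where $r\in\bigcup_j\operatorname{supp}f_j$. It is real, or of class $G^s$, if the $f_j$ are. It is formally self-adjoint if the $f_j$ are imaginary. Different tuples $(f_1,\dots,f_{m-1})$ give operators that are not gauge equivalent.

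A real exceptional elliptic symbol is a multiple of $|\xi|^{2m}$ in suitable linear coordinates. So the two theorems give a classification.

**Corollary 3.** Let $p$ be real and $\mathbb R^n\setminus\overline\Omega$ connected. The Cauchy data determine all admissible lower order terms up to gauge if and only if $p$ is not exceptional.

For $(-\Delta)^m$, uniqueness and stability therefore extend to order $2m-2$. That order is sharp even modulo gauge, and the question in [BKSU] has a negative answer. Beyond Theorem 1(c), I do not know whether the Gevrey hypothesis can be removed when $k>d-\nu$. Rough coefficients and partial data are not treated.

**Remark.** Theorem 2 conflicts with [SS, Theorem 2.3(1)] as stated in the arXiv version, according to which the linearized problem has only the natural gauge for $m=2,3$. That statement can be tested directly. For $0\ne\phi\in C_c^\infty(\Omega)$, the operator
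$$Q=[\Delta,[\Delta,[\Delta,\phi]]]=\Delta^3\phi-3\Delta^2\phi\Delta+3\Delta\phi\Delta^2-\phi\Delta^3$$
has order three, and $\int (Qu)v=0$ for all biharmonic $u,v$. Its top symbol is a multiple of $(\zeta\cdot\nabla)^3\phi$, which is not divisible by $\zeta\cdot\zeta$. So $Q$ is not an infinitesimal gauge transformation. The fivefold commutator does the same for $m=3$. Theorems 2.1 and 2.3(2) of [SS] are consistent with our results.

**Method.** Equality of Cauchy data lets us write $P_2-P_1=P_2X+YP_1$. We choose $X,Y$ with good bounds in many exponential weights at once, so that their symbols have subexponential size on large complex polydiscs. An algebraic fact about the ideal $(p(\zeta),p(\zeta+\xi))$ then gives uniqueness. No transport equations are solved. Holomorphic dependence on the complex frequency is also central in Eskin's work on systems [E].

## 2. Proof of Theorem 2

The construction is a noncommutative version of a continued fraction of Euler–Ramanujan type.

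Put $\partial=r\partial_r$ and $\mathcal N=-\Delta_{S^{n-1}}+(n-2)^2/4$. On spherical harmonics of degree $l$ we have $\mathcal N=\mu^2$, with $\mu=l+(n-2)/2$. Let $\Sigma=\{1-m,3-m,\dots,m-1\}$. From $r^2\Delta=(\partial+\frac{n-2}2)^2-\mathcal N$ we get
$$r^{m+n/2}\Delta^mr^{m-n/2}=\prod_{y\in\Sigma}\big((\partial-y)^2-\mathcal N\big).\tag{2.1}$$

**Step 1: a tridiagonal matrix.** On $\ell^2(\Sigma)$ define
$$Sf(y)=\sum_{y'}\operatorname{sgn}(y-y')f(y'),\qquad Wf=Sf+\sum_{y'}f(y'),\qquad M_\mu=y+\mu W.$$
The matrix $M_\mu$ is triangular, with eigenvalues $y+\mu$, $y\in\Sigma$.

Let $\pi_0,\dots,\pi_{m-1}$ be the orthonormal polynomials on $\Sigma$. In this basis, multiplication by $y$ is symmetric and tridiagonal, with zero diagonal and off-diagonal entries $c_1,\dots,c_{m-1}$.

We have $Sf(y+2)-Sf(y)=f(y+2)+f(y)$. So $S$ maps $y^{j-1}$ to $y^j/j$ plus lower powers. Being skew-symmetric, $S$ is therefore also tridiagonal in this basis. The only possibly nonzero entries of $M_\mu$ are
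$$M_{00}=m\mu,\qquad M_{j,j-1}=c_j(1+\mu/j),\qquad M_{j-1,j}=c_j(1-\mu/j).$$

**Step 2: the operator.** Take $b_0,\dots,b_{m-1}\in C_c^\infty((0,R))$ and set
$$T_j=T_{-1-j}=\partial+b_j\quad(0\le j<m),$$
$$\theta_0=m^2\mathcal N,\qquad\theta_{\pm j}=c_j^2(1-\mathcal N/j^2)\quad(0<j<m),\qquad\theta_m=0.$$
Define differential operators by $U_m=0$, $U_{m-1}=1$ and
$$U_{j-1}=T_jU_j-\theta_{j+1}U_{j+1}\qquad(j=m-1,\dots,-m).$$
Put
$$K_b=U_{-m-1},\qquad P_b=(-1)^mr^{-m-n/2}K_b\,r^{n/2-m}.$$
For example, when $m=2$,
$$K_b=(T_1T_0+\mathcal N-1)(T_0T_1+\mathcal N-1)-4\mathcal NT_1^2.$$

Replace $\mathcal N$ by a number $\mu^2$, and let $A_\mu=U_{-1}-m\mu U_0$. This ordinary differential operator is monic of order $m$ in $\partial$. We claim that
$$\ker A_\mu\subset\ker K_b.\tag{2.2}$$
Let $A_\mu w=0$ and $w_j=U_jw$. Then
$$w_{-1-j}=m\mu\,\theta_1\cdots\theta_j\,w_j\qquad(0\le j\le m).$$
The case $j=0$ is the hypothesis. If the formula holds up to $j$, the recursion gives
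$$w_{-2-j}=T_jw_{-1-j}-\theta_jw_{-j}=m\mu\,\theta_1\cdots\theta_j(T_jw_j-w_{j-1})=m\mu\,\theta_1\cdots\theta_{j+1}w_{j+1},$$
where for $j=0$ we used $\theta_0w_0=m\mu w_{-1}$. Taking $j=m$ proves (2.2).

For constant $b$, expansion of the tridiagonal determinant gives $A_\mu=\det(\partial+\operatorname{diag}b-M_\mu)$. By (2.2), both $A_\mu$ and $A_{-\mu}$ divide $K_b$. They are coprime for generic $(b,\mu)$, so
$$K_b=A_\mu A_{-\mu}\qquad\text{for constant }b.\tag{2.3}$$
Taking $b=0$ and comparing with (2.1), we find $P_0=(-\Delta)^m$. Thus $P_b-P_0$ has order at most $2m-1$ and is supported in the support of $b$.

**Step 3: Cauchy data.** Work first on the ball $\{r<R\}$, and fix a spherical harmonic $Y$ of degree $l$. Where $b=0$, the kernel of $A_\mu$ is spanned by $r^{\mu+y}$, $y\in\Sigma$. So for $w\in\ker A_\mu$, the function $u=r^{m-n/2}wY$ lies in
$$\operatorname{span}\{r^{l+2j}Y:\ 0\le j<m\}$$
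both near $r=0$ and near $r=R$. In particular $u$ is smooth, and $P_bu=0$ by (2.2).

These are all the solutions with angular part $Y$. Indeed, any such solution lies in this span near $0$ and is determined by its germ there. Hence $P_b$ and $P_0$ have the same Cauchy data with angular part $Y$.

Both Cauchy data spaces are closed, by the elliptic estimate $\|u\|_{H^{2m}}\le C(\|\gamma u\|+\|u\|_{L^2})$ for solutions. Both are invariant under projection onto each spherical harmonic. So they coincide. Replacing a solution inside the ball by one with the same Cauchy data gives equality on $\Omega$.

**Step 4: the terms of order $2m-1$.** Write $z$ for $\partial$. Terms containing derivatives of $b$ have order at most $2m-2$. So by (2.3), the part of order $2m-1$ of $K_b-K_0$ is
$$(z+\mu)^me_b(z,\mu)+(z-\mu)^me_b(z,-\mu),\qquad e_b=\operatorname{tr}\big(\operatorname{diag}(b)\operatorname{adj}(z-\mu W)\big).$$
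This is a combination of the $m$ polynomials $z^{2j+1}(z^2-\mu^2)^{m-1-j}$. Thus $P_b$ has the stated form, with $(f_j)=r^{-1}\Gamma b$ for a constant real $m\times m$ matrix $\Gamma$.

We show that $\Gamma$ is invertible. If $\Gamma b=0$, then $(z-\mu)^m$ divides $e_b$, which has degree $m-1$. Hence $e_b=0$, and $\operatorname{tr}(\operatorname{diag}(b)W^i)=0$ for all $i\ge0$.

Now $W=(1+E)(1-E)^{-1}$, where $E$ is the nilpotent shift on $\ell^2(\Sigma)$. So $E$ is a polynomial in $W$, and $\sum_jb_j\langle E^i\pi_j,\pi_j\rangle=0$ for all $i\ge0$. These numbers are the Fourier coefficients of the even function
$$\varphi\mapsto\sum_jb_j\Big|\sum_y\pi_j(y)e^{iy\varphi}\Big|^2.$$
By orthogonality, the $j$th square vanishes to order exactly $2j$ at $\varphi=0$. Hence $b=0$. The $f_j$ can therefore be prescribed freely.

Conjugation by a function changes the symbol of order $2m-1$ by a multiple of $|\xi|^{2m-2}$, so it cannot change $f_1,\dots,f_{m-1}$. Reality and Gevrey regularity are clear from the formulas.

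Finally, let $b$ be imaginary. Then $T_j^*=-T_j$ for the measure $r^{-1}dr$. Each term of $K_b$ contains an even number of $T_j$. Taking the adjoint reverses their order, which leaves $K_b$ unchanged by the symmetry $j\mapsto-1-j$. So $K_b$ and $P_b$ are formally self-adjoint. ∎

## 3. Algebraic lemmas

From now on $n\ge3$.

**Lemma 4.** If $f$ is a nonconstant factor of $p$ and $\xi\in\mathbb C^n\setminus0$, then $\xi\cdot\nabla f\not\equiv0$.

*Proof.* The factor $f$ is homogeneous and has no zero in $\mathbb R^n\setminus0$. Suppose it is invariant under translation by $\mathbb C\xi$. Then $f(\xi)=0$, so $a=\operatorname{Re}\xi$ and $b=\operatorname{Im}\xi$ are independent. Take a real $y$ outside their span. Since $f(a)\ne0$, there is $z=s+it$ with $f(y+za)=0$. Then $y+za-it\xi=y+sa+tb$ is a nonzero real zero of $f$, a contradiction. ∎

Consequently $p$ has no linear factor, and the $\partial_jp$ are linearly independent. Also $p$ and $p(\cdot+\xi)$ are coprime for $\xi\ne0$. Indeed, comparison of top degree parts shows that a common irreducible factor would be invariant under translation by $\xi$.

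Define a space $V$ of polynomials as follows.

- If $p$ is not exceptional, $V$ consists of all polynomials of degree at most $d-1$.
- If $p$ is exceptional, $V$ is spanned by the $\partial_jp$ and the polynomials of degree at most $d-2$.

Fix linear functionals $\ell_j$ on $V$ that vanish in degree at most $d-2$ and satisfy $\ell_j(\partial_ip)=\delta_{ij}$.

The coefficient of $\zeta_n^d$ in $p$ is nonzero. Call a function *reduced* if it is a polynomial of degree less than $d$ in $\zeta_n$.

**Lemma 5.** Let $\xi\in\mathbb C^n\setminus0$. If $X,Y$ are polynomials, $X$ is reduced, and $q=p(\cdot+\xi)X+pY\in V$, then $X$ is constant.

*Proof.* Suppose $e=\deg X\ge1$. Then $\deg Y=e$. Homogenize $X,Y$ to degree $e$ and $q$ to degree $d-1$:
$$p(\zeta+h\xi)X(\zeta,h)+p(\zeta)Y(\zeta,h)=h^{e+1}q(\zeta,h).\tag{3.1}$$
Put $X_0=X(\cdot,0)$ and $q_0=q(\cdot,0)$. Since $X_0$ is nonzero and reduced, $p\nmid X_0$.

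Let $f$ be any irreducible factor of $p$ whose multiplicity $j$ in $X_0$ is less than its multiplicity $m$ in $p$. We claim:
$$e\le2j,\qquad\text{and if }e=2j\text{ then }f^{m-j}\nmid q_0.\tag{3.2}$$

By Lemma 4 and the Nullstellensatz, $f$ has a zero $\zeta_0$ at which $\xi\cdot\nabla f$, $p/f^m$ and $X_0/f^j$ do not vanish. Substitute $\zeta=\zeta_0+s\xi$ in (3.1). Let $i\le j$ be the lowest degree in $(s,h)$ occurring in $X$ or $Y$, and let $X^{(i)},Y^{(i)}$ be the parts of that degree. The part of degree $m+i$ of the left side is a nonzero multiple of
$$\Phi=(s+h)^mX^{(i)}+s^mY^{(i)}.$$
This form is nonzero because $i<m$, and it is divisible by $h^{e+1}$.

Set $s=1$ and $h=z-1$. The result has at most $2i+2$ monomials in $z$. By the Vandermonde determinant, it vanishes at $z=1$ to order at most $2i+1$. Hence $e\le2i\le2j$. If $e=2j$, then $i=j$ and $h^{e+2}\nmid\Phi$, so $q_0(\zeta_0+s\xi)$ contains the term $s^{m-j-1}$. This proves (3.2).

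Now $e\ge j\deg f\ge2j\ge e$. So $f$ is quadratic, $X_0$ is a constant multiple of $f^j$, and $1\le j<m$. Any other irreducible factor of $p$ would have multiplicity zero in $X_0$, and (3.2) would give $e\le0$. Thus $p$ is exceptional. But then $q\in V$ implies $f^{m-1}\mid q_0$, contradicting (3.2). ∎

Let $\mathcal D=\mathcal D'\times\{|\zeta_n|\le r_n\}$ be a closed polydisc centred at $0$. Call it *suitable* if its radii are at least $1$ and all roots of $p(\zeta',\cdot)$, $\zeta'\in\mathcal D'$, satisfy $|\zeta_n|\le r_n/2$. Let $\mathcal A(\mathcal D)$ be the space of continuous functions holomorphic in the interior, with the supremum norm.

Weierstrass division $F=p\operatorname{quo}F+\operatorname{rem}F$, with $\operatorname{rem}F$ reduced, is then bounded on $\mathcal A(\mathcal D)$. On polynomials it is Euclidean division in $\zeta_n$, and $\operatorname{quo}$ lowers the degree by at least $d$.

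**Lemma 6.** There are $c\in(0,1)$, $C>0$ and finitely many suitable polydiscs with the following property. For each unit vector $\xi_0\in\mathbb C^n$, one of them, $\mathcal D$, satisfies
$$\|X\|+\|Y\|+\|q\|\le C\|p(\cdot+\xi)X+pY-q\|$$
whenever $|\xi-\xi_0|\le c$, $q\in V$, $X,Y\in\mathcal A(\mathcal D)$, $X$ is reduced and $X(0)=0$.

*Proof.* The estimate is stable under small changes of $\xi$. By compactness it suffices to prove it for one fixed unit vector $\xi$.

The map $X\mapsto\operatorname{rem}(p(\cdot+\xi)X)$ acts on the coefficients of reduced functions by a polynomial matrix $M(\zeta')$. By coprimality, $\det M\not\equiv0$.

Choose radii $r_1\gg\dots\gg r_{n-1}\gg1$ so that one monomial of $\det M$ dominates on the distinguished boundary of $\mathcal D'$, and so that each irreducible factor of $\det M$ has a zero inside $\mathcal D'$. Then choose $r_n$ to make $\mathcal D$ suitable.

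Put $F=p(\cdot+\xi)X+pY$. Then $X=M^{-1}\operatorname{rem}F$ on the distinguished boundary, so $\|X\|\le C\|F\|$. Division gives $\|Y\|\le C\|F\|$. Thus $(X,Y)\mapsto F$ is bounded below and has closed range.

Since $V$ is finite dimensional, it remains to show that the range meets $V$ only in $0$. Suppose $F\in V$. The coefficients of $X$ are rational, with denominators dividing $\det M$, and are holomorphic inside $\mathcal D'$. By the choice of $\mathcal D'$ they are polynomials. Then $Y$ is a polynomial too. Lemma 5 and $X(0)=0$ give $X=0$. Finally $F=pY$ has degree less than $d$, so $F=0$. ∎

## 4. A weighted estimate with subexponential loss

Put $\kappa=2\sigma/(1+\sigma)<1$ and
$$\omega(t)=(1+t)^\kappa\quad\text{if }\sigma>0,\qquad\omega(t)=\log(e+t)\quad\text{if }\sigma=0.$$
The function $\omega$ is concave, increasing, subadditive and $o(t)$. Any power of $t$ is at most $e^{C\omega(t)}$.

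Write $P_j=p(D)+A_j$. Extend the coefficients $a^{(j)}_\alpha$ to compactly supported functions on $\mathbb R^n$ in the same class. Since $1/s>\kappa$ in the Gevrey case, the function $\mathbf a=\sum_{j,\alpha}|\hat a_\alpha^{(j)}|$ satisfies
$$\int\mathbf a(\eta)e^{K\omega(|\eta|)}d\eta<\infty\qquad\text{for every }K.\tag{4.1}$$
Here $\hat w(\zeta)=\int e^{-ix\cdot\zeta}w\,dx$. Fix a ball $B\supset\overline\Omega$.

The next proof combines an Agmon-type argument in frequency space, the Malgrange–Ehrenpreis device of avoiding zeros on circles, and convexification of the weight.

**Lemma 7.** Let $P$ be $P_j$ or its transpose, and let $t\in\mathbb Z$. For all $\rho\in\mathbb R^n$ and $w\in C_c^\infty(B)$,
$$\|e^{\rho\cdot x}w\|_{H^{t+d}}\le e^{C\omega(|\rho|)}\|e^{\rho\cdot x}Pw\|_{H^t}.$$

*Proof.* Up to sign, the transpose has the same form as $P_j$ and satisfies (4.1), so we treat $P=P_j$. Let $w\neq0$ and $f=Pw$. Put
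$$g(\zeta)=\langle\operatorname{Re}\zeta\rangle^t|\hat w(\zeta)|,\qquad F_w(\rho)=\sup_{\operatorname{Im}\zeta=\rho}g(\zeta),$$
and define $F_f$ likewise. Multiplying by $e^{(\rho'-\rho)\cdot x}$ times a fixed cutoff shows that
$$F(\rho')\le e^{C(1+|\rho'-\rho|)}F(\rho)\qquad(F=F_w,F_f).\tag{4.2}$$

*Step 1: decay away from the characteristic set.* Fix $K$, large in terms of $t$ and $\omega$. Let $S=\{\zeta\in\mathbb C^n:|p(\zeta)|\le A\langle\zeta\rangle^k\}$. We claim that for large $A$,
$$g(\zeta)\le F_f(\rho)+e^{K-K\omega(r)}F_w(\rho)\quad\text{if }\operatorname{Im}\zeta=\rho,\ \operatorname{dist}(\zeta,S)\ge r.\tag{4.3}$$
Outside $S$, the Fourier transform of $Pw=f$ gives
$$g(\zeta)\le A^{-1}\Big(F_f(\rho)+C\int\mathbf a(\eta)\langle\eta\rangle^{k+|t|}g(\zeta-\eta)\,d\eta\Big).$$
Let $\psi=K\omega(\min\{r,\operatorname{dist}(\cdot,S)\})$ and $M=\sup_{\operatorname{Im}\zeta=\rho}e^\psi(g-F_f(\rho))_+<\infty$. Then
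$$g(\zeta-\eta)\le F_f(\rho)+Me^{-\psi(\zeta)+K\omega(|\eta|)}.$$
By (4.1), for large $A$ we get $g\le F_f(\rho)+\frac12Me^{-\psi}$ outside $S$. On $S$ we have $e^\psi g\le e^KF_w(\rho)$. Hence $M\le e^KF_w(\rho)$, which proves (4.3).

*Step 2: circles avoiding $S$.* A nonzero polynomial $\phi$ of degree at most $d$ has no zero on some circle $\{zv:|z|=1\}$ with $v\in\mathbb C^n$, $|v|\le1$. By compactness there is $c_0=c_0(n,d)\in(0,1)$ such that $v$ can be chosen with $|\phi|\ge c_0\|\phi\|$ on the $c_0$-neighbourhood of the circle. Here $\|\phi\|$ is a norm of the coefficients.

Let $L\ge1$, $|\operatorname{Im}\zeta|\le L$ and $r=C_0L^\sigma$, with $C_0\ge1$. Apply this to $\phi(y)=p(\zeta+ry/c_0)$. The derivatives of $p$ of order $\nu$ have no common nonzero zero, so
$$\|\phi\|\gtrsim|p(\zeta)|+r^\nu|\zeta|^{d-\nu}+r^d\gtrsim C_0(|\zeta|+r)^k.$$
For the last inequality, use the third term if $|\zeta|\le r$. If $|\zeta|>r$ and $|\zeta|/L$ is large, use the first term and ellipticity. Otherwise use the second term, which is at least $|\zeta|^k(r/|\zeta|^\sigma)^\nu$.

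So for $C_0$ large, $\zeta$ is the centre of a circle $\{\zeta+zv:|z|=1\}$, with $|v|\le r/c_0$, at distance at least $r$ from $S$.

For any $x_0\in\mathbb R^n$, apply the maximum principle to $z\mapsto e^{izv\cdot x_0}\hat w(\zeta+zv)$ and use (4.3). Moving the weight $\langle\operatorname{Re}\zeta\rangle^t$ costs $Cr^{|t|}$. Since $K$ and $C_0$ are large, we obtain for $|\rho_0|\le L$
$$F_w(\rho_0)\le\sup_{|h|\le r/c_0}e^{-x_0\cdot h}\Big(Cr^{|t|}F_f(\rho_0+h)+e^{-2\omega(r)}F_w(\rho_0+h)\Big).\tag{4.4}$$

*Step 3: convexification.* Given $\rho$, take $L=\max\{2|\rho|,L_0\}$ and $T=r^2/(c_0^2\omega(r))\ge1$. Since $\sigma(2-\kappa)=\kappa$, we have $r+T\le C\omega(L)$. Let $\rho_0$ maximize
$$\rho'\mapsto\log F_w(\rho')-|\rho'-\rho|^2/T.$$
By (4.2) the maximum exists and $|\rho_0-\rho|\le CT$. So $|\rho_0|\le L$ if $L_0$ is large.

Take $x_0=2(\rho_0-\rho)/T$, which is bounded. For $|h|\le r/c_0$, maximality gives
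$$e^{-x_0\cdot h}F_w(\rho_0+h)\le e^{|h|^2/T}F_w(\rho_0)\le e^{\omega(r)}F_w(\rho_0).$$
The last term of (4.4) can therefore be absorbed. With (4.2), this yields
$$F_w(\rho)\le F_w(\rho_0)\le e^{C\omega(|\rho|)}F_f(\rho).$$

Finally, $\|e^{\rho\cdot x}w\|_{H^{t-n}}\le CF_w(\rho)$. Also $F_f(\rho)\le C\|e^{\rho\cdot x}f\|_{H^t}$, since $f$ is supported in $B$. Ellipticity and interpolation give
$$\|e^{\rho\cdot x}w\|_{H^{t+d}}\le C\|e^{\rho\cdot x}f\|_{H^t}+C\langle\rho\rangle^C\|e^{\rho\cdot x}w\|_{H^{t-n}},$$
and the lemma follows. ∎

## 5. One decomposition for many weights

Fix an integer $N\ge n+d$. Let $\dot H^t$ denote the elements of $H^t(\mathbb R^n)$ supported in $\overline B$. This space is dual to $H^{-t}(B)$ under the bilinear pairing, and $C_c^\infty(B)$ is dense in it.

Let $Q=\sum_{|\alpha|<d}q_\alpha D^\alpha$ have coefficients $q=(q_\alpha)$ in $H^{-N}$, compactly supported in $B$. Assume that
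$$|\langle Qu,v\rangle|\le\varepsilon\|u\|_{H^{N+d}(B)}\|v\|_{H^N(B)}\quad\text{whenever }P_1u=0=P_2^tv\text{ in }B.\tag{5.1}$$
For $\tau\ge1$ and an operator $F$, write $F^{[\rho]}=e^{\tau x_1+\rho\cdot x}Fe^{-\rho\cdot x}$. All constants in Sections 5 and 6 are independent of $\tau$, $Q$ and $\varepsilon$.

**Lemma 8.** For every $L\ge\tau$ there are operators $X:H^{N+d}(B)\to\dot H^{d-N}$ and $Y:H^N(B)\to\dot H^{-N}$ such that
$$\|Q-P_2X-YP_1\|_{H^{N+d}(B)\to\dot H^{-N}}\le C\varepsilon$$
and, for all $|\rho|\le L$,
$$\|X^{[\rho]}\|+\|Y^{[\rho]}\|\le e^{C\omega(L)}\big(\|e^{\tau x_1}q\|_{H^{-N}}+\varepsilon e^{CL}\big).\tag{5.2}$$

*Proof.* By Lemma 7 for $P_1^t$ and duality, $P_1$ has right inverses $G_\rho:H^N(B)\to H^{N+d}(B)$ with $\|e^{\rho\cdot x}G_\rho e^{-\rho\cdot x}\|\le e^{C\omega(|\rho|)}$.

Also $P_2:\dot H^{d-N}\to\dot H^{-N}$ is injective with closed range $\mathcal R$, whose annihilator is $\ker P_2^t\subset H^N(B)$. Its inverse on $\mathcal R$ obeys the bound of Lemma 7 in every weight.

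Let $\Pi$ be the orthogonal projection onto $\mathcal R^\perp$, and put $Q_0=Q-\Pi Q(1-G_0P_1)$. Then $\|Q-Q_0\|\le C\varepsilon$ by (5.1), and $Q_0$ maps $\ker P_1$ into $\mathcal R$. We can therefore define
$$X_\rho=P_2^{-1}Q_0(1-G_\rho P_1),\qquad Y_\rho=Q_0G_\rho,\qquad Z_\rho=P_2^{-1}Q_0(G_0-G_\rho).$$
They satisfy
$$Q_0=P_2X_\rho+Y_\rho P_1,\qquad X_\rho=X_0+Z_\rho P_1,\qquad Y_\rho=Y_0-P_2Z_\rho.$$

Say that $F$ is *controlled at $\rho$* if $\|F^{[\rho]}\|$ is bounded by the right side of (5.2). Powers of $L$ only change $C$. For $|\rho|\le L$, the operators $X_\rho$ and $Y_\rho$ are controlled at $\rho$. So is $Z_{\rho'}-Z_\rho$ when $|\rho'-\rho|\le1$.

Take a partition of unity $(\chi_i)$ on $\overline B$ with $O(L^n)$ elements, supported in balls of radius $1/L$ with centres $y_i$, and with $|\partial^\alpha\chi_i|\le C_\alpha L^{|\alpha|}$. For $F:H^N(B)\to\dot H^{d-N}$ and $|\rho|,|\rho'|\le L$,
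$$\|(\chi_iF\chi_j)^{[\rho]}\|\le CL^Ce^{(\rho-\rho')\cdot(y_i-y_j)}\|F^{[\rho']}\|.\tag{5.3}$$
Let $\rho_{ij}$ maximize $\rho\cdot(y_i-y_j)$ on $|\rho|\le L$, and put $Z=\sum_{i,j}\chi_iZ_{\rho_{ij}}\chi_j$.

If $\rho'$ lies on the segment from $\rho$ to $\rho_{ij}$, the exponent in (5.3) is nonpositive. Telescoping along this segment in steps of length at most one shows that
$$Z-Z_\rho=\sum_{i,j}\chi_i(Z_{\rho_{ij}}-Z_\rho)\chi_j$$
is controlled at $\rho$. Hence
$$X=X_0+ZP_1=X_\rho+(Z-Z_\rho)P_1,\qquad Y=Y_0-P_2Z=Y_\rho-P_2(Z-Z_\rho)$$
are controlled at every $|\rho|\le L$, and $P_2X+YP_1=Q_0$. ∎

## 6. The main estimate

Assume now that the symbols of $Q$ and of $P_2-P_1$ take values in $V$ on all of $\mathbb R^n$. Write $\ell_jq$ and $\beta_j$ for the results of applying $\ell_j$ to these two symbols. Put $\Xi=\mathbb R^n+i\tau e_1$.

**Proposition 9.** Assume (5.1). There is $\tau_0$ such that for $\tau\ge\tau_0$ and $\xi_0\in\Xi$, with $\lambda=|\xi_0|$,
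$$|\hat q(\xi_0)|\le C\Big(\lambda^{-1}\|e^{\tau x_1}q\|_{H^{-N}}+\varepsilon e^{C\lambda}+\lambda^d\|e^{\tau x_1}\ell_1q\|_{L^1}\Big).$$

*Proof.* Take the polydisc $\mathcal D$ of Lemma 6 for $\xi_0/\lambda$. Apply Lemma 8 with $L$ a fixed multiple of $\lambda$, chosen so that $6\lambda\mathcal D\subset\{|\zeta|\le L\}$.

Define the symbol of an operator $F$ by
$$F(\xi,\zeta)=\widehat{Fe^{i\zeta\cdot x}}(\xi+\zeta),\qquad\xi\in\Xi,\ \zeta\in\mathbb C^n.$$
Thus $Q(\xi,\zeta)=\sum\hat q_\alpha(\xi)\zeta^\alpha$. Composition is given by
$$\begin{aligned}(P_2F)(\xi,\zeta)&=p(\xi+\zeta)F(\xi,\zeta)+(2\pi)^{-n}\sum_\alpha\int\hat a^{(2)}_\alpha(\eta)(\xi+\zeta-\eta)^\alpha F(\xi-\eta,\zeta)\,d\eta,\\(FP_1)(\xi,\zeta)&=p(\zeta)F(\xi,\zeta)+(2\pi)^{-n}\sum_\alpha\int\hat a^{(1)}_\alpha(\eta)\zeta^\alpha F(\xi-\eta,\zeta+\eta)\,d\eta.\end{aligned}$$
Let $P_j'=p(D)+A_j'$ act on symbols by the same formulas, with integration restricted to $|\eta|\le\lambda$. The left and right actions commute, because in the variables $(\xi+\zeta,\zeta)$ they act on different arguments.

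The symbols of $X,Y,Q$ are entire in $\zeta$. By (5.2), for $|\operatorname{Im}\zeta|\le L$ they are bounded by
$$\mathcal M\Big(1+\frac{|\xi|+|\zeta|}\lambda\Big)^{2N+d},\qquad\mathcal M=e^{C_1\omega(\lambda)}\big(\|e^{\tau x_1}q\|_{H^{-N}}+\varepsilon e^{C_1\lambda}\big),$$
where $C_1$ is large. Fix $K\ge d$ so that $\lambda^{2d+1}e^{(C_1-K)\omega(\lambda)}\le1$ for all $\lambda\ge1$. Later constants may depend on $K$. Put
$$J=\lceil K\omega(\lambda)\rceil,\qquad\mathcal E=e^{-J}\mathcal M+\varepsilon e^{C_1\lambda},\qquad\|F\|_\xi=\sup_{\zeta\in\lambda\mathcal D}|F(\xi,\zeta)|.$$

*Step 1: polynomial symbols.* For $|\xi|\le3\lambda$, let $X',Y'$ be the Taylor polynomials of $X,Y$ of degree $J$ at $\zeta=0$. Set them equal to zero for other $\xi$. By Cauchy's estimates on $6\lambda\mathcal D$, the Taylor remainders on $2\lambda\mathcal D$ are $O(3^{-J}\mathcal M)$ for $|\xi|\le3\lambda$. By (4.1), the integrals over $|\eta|>\lambda$ contribute $O(e^{-J}\mathcal M)$. Hence
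$$P_2'X'+Y'P_1'=Q+R,\qquad\|R\|_\xi\le C\lambda^d\mathcal E\quad(|\xi|\le2\lambda).\tag{6.1}$$

By the maximum principle, the supremum of a polynomial of degree at most $J$ grows by at most $(1+|\eta|/\lambda)^J$ from $\lambda\mathcal D$ to $(\lambda+|\eta|)\mathcal D$. Put $b(\eta)=\mathbf a(\eta)e^{J|\eta|/\lambda}\mathbf 1_{|\eta|\le\lambda}$. For symbols of degree at most $J$ we get
$$\|FA_1'\|_\xi,\ \|A_2'F\|_\xi\le C\lambda^{d-1}\int b(\eta)\|F\|_{\xi-\eta}\,d\eta.\tag{6.2}$$
The first bound holds for all $\xi$, the second for $|\xi|\le3\lambda$.

Concavity gives $J|\eta|/\lambda\le(K+1)\omega(|\eta|)$ for $|\eta|\le\lambda$. So, with $c$ from Lemma 6, (4.1) implies
$$\int b(\eta)e^{J|\eta|/(c\lambda)}d\eta\le C.\tag{6.3}$$

*Step 2: normalization.* On $\lambda\mathcal D$, the map $\operatorname{quo}$ has norm $O(\lambda^{-d})$. By (6.2), for large $\lambda$ the equation
$$Z=\operatorname{quo}(X'-ZA_1')$$
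can be solved by a Neumann series. We work in the measurable symbols of degree at most $J$, with norm $\sup_\xi\|\cdot\|_\xi$, and obtain $\|Z\|_\xi\le C\lambda^{-d}\mathcal M$.

The symbol $X'-ZP_1'$ is reduced. Let $g(\xi)$ be its value at $\zeta=0$, regarded also as a symbol independent of $\zeta$. Put
$$\tilde X=X'-ZP_1'-g,\qquad\tilde Y=Y'+P_2'Z+g,\qquad\tilde Q=Q-(P_2'g-gP_1').$$
Then $\tilde X$ is reduced and vanishes at $\zeta=0$, and
$$P_2'\tilde X+\tilde YP_1'=\tilde Q+R.\tag{6.4}$$
The terms of degree $d$ in $P_2'g-gP_1'$ cancel. Its part of degree $d-1$ is $g\,\xi\cdot\nabla p$ plus an integral of elements of $V$. So $\tilde Q(\xi,\cdot)\in V$, and
$$\ell_1(Q-\tilde Q)=\xi_1g(\xi)+(2\pi)^{-n}\int_{|\eta|\le\lambda}\hat\beta_1(\eta)g(\xi-\eta)\,d\eta.\tag{6.5}$$

*Step 3: absorption.* Put $\Theta(\xi)=\|\tilde X\|_\xi+\|\tilde Y\|_\xi+\lambda^{-d}\|\tilde Q\|_\xi$. We have $\Theta+|g|\le C\mathcal M$ for $|\xi|\le3\lambda$. For functions on $\Xi$ define
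$$[f]=\sup_{|\xi|\le3\lambda}e^{-J|\xi-\xi_0|/(c\lambda)}|f(\xi)|.$$
The region $|\xi-\xi_0|>c\lambda$ contributes at most $Ce^{-J}\mathcal M\le C\mathcal E$ to $[\Theta]$ and to $[g]$.

For $|\xi-\xi_0|\le c\lambda$, apply Lemma 6, rescaled by $\lambda$, to (6.4). With (6.1) and (6.2), this gives
$$\Theta(\xi)\le C\mathcal E+\frac C\lambda\int b(\eta)\Theta(\xi-\eta)\,d\eta.$$
By (6.3), $[\Theta]\le C\mathcal E+C\lambda^{-1}[\Theta]$. Since $\lambda\ge\tau$ is large, $[\Theta]\le C\mathcal E$.

Next, $|\xi_1|\ge\tau$ on $\Xi$. So (6.5) gives, in the same way,
$$[g]\le C\tau^{-1}[g]+C\lambda^d\mathcal E+\|e^{\tau x_1}\ell_1q\|_{L^1},$$
and the first term can be absorbed. Finally,
$$|\hat q(\xi_0)|\le C\|Q\|_{\xi_0}\le C\lambda^d([\Theta]+[g])\le C\lambda^{2d}\mathcal E+C\lambda^d\|e^{\tau x_1}\ell_1q\|_{L^1}.$$
The choice of $K$ completes the proof. ∎

## 7. Proof of Theorem 1

In (a) and (b), the symbol of $P_2-P_1$ takes values in $V$ on $\Omega$. Applying a fixed projection onto $V$ to the difference of the extensions, we may assume this on $\mathbb R^n$.

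Let $P_1u=0=P_2^tv$ in $B$. For any solution $u_2\in H^d(\Omega)$ of $P_2u_2=0$,
$$\int_\Omega\big((P_2-P_1)u\big)v=\int_\Omega\big(P_2(u-u_2)\big)v.$$
By Green's formula, this is at most $C\|\gamma(u-u_2)\|\,\|v\|_{H^N(B)}$ in absolute value. So $\mathbf 1_\Omega(P_2-P_1)$ satisfies (5.1) with $\varepsilon=C\delta$.

**(a)** Take $Q=\mathbf 1_\Omega(P_2-P_1)$, so that $\ell_1q=0$. Use Proposition 9 for $|\operatorname{Re}\xi_0|\le\Lambda$, and Plancherel's theorem for the other frequencies:
$$\|e^{\tau x_1}q\|_{H^{-N}}\le\frac C\tau\|e^{\tau x_1}q\|_{H^{-N}}+Ce^{C(\Lambda+\tau)}\delta+C_\tau\Lambda^{-N}\|q\|_{L^2}.\tag{7.1}$$
Fix $\tau$ large and absorb the first term. If $\delta=0$, let $\Lambda\to\infty$. Otherwise take $\Lambda$ to be a small multiple of $|\log\delta|$, which gives $\|q\|_{H^{-N}(\Omega)}\le C|\log\delta|^{-N}$. Since $N$ is arbitrary, interpolation with the a priori bounds in high Sobolev norms on $\Omega$ proves (a).

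**(b)** Translate so that $\overline\Omega\subset\{x_1>0\}$. Solve
$$D_1g_0+\beta_1g_0=\mathbf 1_\Omega\beta_1$$
along lines parallel to the $x_1$-axis, with $g_0=0$ for large $x_1$. Put $g=\chi(x_1)g_0$, where $\chi$ is smooth, $\chi=1$ on $[0,\infty)$ and $\chi=0$ on $(-\infty,-1]$. Then $g$ is bounded and compactly supported. Choose $B$ to contain its support, and set
$$Q=\mathbf 1_\Omega(P_2-P_1)-(P_2\circ g-gP_1).$$

The coefficients of $Q$ lie in $H^{-d}$, and its symbol takes values in $V$. It satisfies (5.1) with $\varepsilon=0$, because $\langle P_2(gu)-gP_1u,v\rangle=0$ for the solutions concerned. Moreover
$$\ell_jq=\mathbf 1_\Omega\beta_j-D_jg-\beta_jg.\tag{7.2}$$
In particular, $\ell_1q$ is bounded and supported in $\{x_1\le0\}$.

Proposition 9 and absorption give $\|e^{\tau x_1}q\|_{H^{-N}}\le C\tau^d$. Letting $\tau\to\infty$, we find $Q=0$ in $\{x_1>0\}$.

Work in this half-space. By (7.2), $g$ is Lipschitz and satisfies $D_jg=-\beta_jg$ outside $\overline\Omega$. That set is connected, and $g=0$ for large $x_1$. So $g=0$ outside $\Omega$.

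Applying $Q=0$ to the constant function $1$ gives $P_2g\in L^2_{\rm loc}$. Hence $g\in H^d_{\rm loc}$ and $\gamma g=0$.

In $\Omega$, the function $h=1-g$ satisfies $D_jh=-\beta_jh$ and equals $1$ on the boundary. It is therefore smooth on $\overline\Omega$ and has no zeros. Finally, $Q=0$ in $\Omega$ says that $P_2h=hP_1$. This proves (b).

**(c)** We use a frequency splitting of the kind found in local rigidity results; compare [L, MS]. Take $P_1=p(D)$, $P_2=p(D)+A$, $Q=A$ and $\omega(t)=\log(e+t)$. Suppose $\epsilon=\|A\|_{C^N}>0$.

Lemma 7 holds for $p(D)$ with polynomial loss. By absorption, it holds for $P_2$ with $t=-N$ when $|\rho|\le\epsilon^{-2c}$, for some $c>0$ and all small $\epsilon$. These constants do not depend on $A$.

The proof of Proposition 9 uses only weights $|\rho|\le C\lambda$, and uses (4.1) for a single value of $K$. The latter bound is uniform if $\|A\|_{C^M}\le1$ with $M$ large. So (7.1) holds with $\delta=0$ and $\Lambda=\epsilon^{-c}$.

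Since $A$ has smooth compactly supported coefficients, the last term of (7.1) can be replaced by $C_M\Lambda^{-M}$. Thus $\|A\|_{H^{-N}}\le C_M\epsilon^{cM}$. For $M$ large, interpolation with the $H^M$ bound gives $\epsilon\le C\epsilon^2$. This is impossible for small $\epsilon$. ∎

## References

[AB] N. Aroua, M. Bellassoued, *Stable determination of a second order perturbation of the polyharmonic operator by boundary measurements*, arXiv:2209.12276.

[BG1] S. Bhattacharyya, T. Ghosh, *Inverse boundary value problem of determining up to a second order tensor appear in the lower order perturbation of a polyharmonic operator*, arXiv:1706.03823.

[BG2] S. Bhattacharyya, T. Ghosh, *An inverse problem on determining second order symmetric tensor for perturbed biharmonic operator*, arXiv:2010.00192.

[BKS] S. Bhattacharyya, V. P. Krishnan, S. K. Sahoo, *Unique determination of anisotropic perturbations of a polyharmonic operator from partial boundary data*, arXiv:2111.07610.

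[BKSU] S. Bhattacharyya, K. Krupchyk, S. K. Sahoo, G. Uhlmann, *Inverse problems for third-order nonlinear perturbations of biharmonic operators*, arXiv:2312.07985.

[E] G. Eskin, *Global uniqueness in the inverse scattering problem for the Schrödinger operator with external Yang–Mills potentials*, Comm. Math. Phys. 222 (2001).

[Ik] M. Ikehata, *A special Green's function for the biharmonic operator and its application to an inverse boundary value problem*, Comput. Math. Appl. 22 (1991).

[Is] V. Isakov, *Completeness of products of solutions and some inverse problems for PDE*, J. Differential Equations 92 (1991).

[KLU] K. Krupchyk, M. Lassas, G. Uhlmann, *Inverse boundary value problems for the perturbed polyharmonic operator*, arXiv:1102.5542.

[L] Y.-H. Lin, *The anisotropic Calderón problem: rigidity near the Euclidean metric*, arXiv:2609.17261.

[MS] S. Muñoz-Thon, P. Stefanov, *Local rigidity of conformally Euclidean metrics for the anisotropic Calderón problem*, arXiv:2609.13400.

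[NSU] G. Nakamura, Z. Sun, G. Uhlmann, *Global identifiability for an inverse problem for the Schrödinger equation in a magnetic field*, Math. Ann. 303 (1995).

[O] OpenAI, *Smooth anisotropic uniqueness in the Calderón problem from one boundary patch*, preprint, September 2026.

[SS] S. K. Sahoo, M. Salo, *The linearized Calderón problem for polyharmonic operators*, arXiv:2207.05803.

[SU] J. Sylvester, G. Uhlmann, *A global uniqueness theorem for an inverse boundary value problem*, Ann. of Math. 125 (1987).
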